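\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\allowdisplaybreaks[4]
\title{Completely Integrated Field Equations of Heterotic Supergravities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integration of the bosonic field equations of the $D$-dimensional
heterotic supergravity by means of dual potentials is proven to terminate
for $3\le D\le10$. On an explicit first-order system every closed local
form of degree $1,\dots,D-1$ is exact, whatever its derivative order and
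its dependence on the potentials. This system solves every other sequence
of integrations, and no terminating sequence has fewer potentials.
\end{abstract}

\section{Introduction}

For generic Wilson lines the gauge group of the heterotic string on a
$(10-D)$-torus is Abelian. The massless bosons are then the graviton, a
dilaton, a two-form, $36-2D$ vectors and the scalars of an orthogonal
coset. Their low energy dynamics is that of the $D$-dimensional heterotic
supergravity \cite{MS}. Each matter equation of this theory says that some
differential form is closed, so it can be integrated by introducing a dual
potential.

For the maximal supergravities this procedure gives the doubled formalism
of \cite{CJLP}. For the heterotic ones it was carried out in \cite{Y},
where the coupling of the coset scalars to the vectors is dropped. The
coupling can be kept by dualising the conserved currents
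\cite{GZ,BO,FM}, and the resulting potentials agree with those predicted by
Kac--Moody and Borcherds algebras \cite{BGNR,HP}.

These works construct potentials, but they do not show that there are no
others. Some combination of the field equations, the Einstein equation
included, might say that a form of high derivative order is closed.
Moreover, each new potential may produce new closed forms which depend on
it and can be integrated in their turn. The second mechanism does occur in
four and three dimensions, and in two dimensions it leads to an
infinite-dimensional symmetry \cite{Sen2}. The closest classifications we
know concern the closed forms of degree below $D-1$ in $p$-form theories
\cite{HKS}, the local symmetries of the four-dimensional vacuum Einstein
equations \cite{AT}, and the potential systems of the free Maxwell field
\cite{AncoThe}. They do not cover dual potentials in an interacting theory
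with gravity.

In this paper we prove that the procedure terminates for $3\le D\le10$ and
we identify its endpoint. We first write down a first-order system with
all the couplings retained; its equations are of the known
current-dualisation type. The new results are that this system cannot be
integrated any further, that it is universal and minimal, and that its
potentials reveal no symmetry beyond the known dualities and a scaling. We
assume no bound on the derivative order, and no polynomiality, covariance
or gauge invariance of the forms. We will use the homological method of
\cite{Tsu,Ver} together with a geometrical optics argument.

\section{The First-Order Field Equations}

The bosonic fields are
\begin{equation}\label{fields}
\{g_{\mu\nu},\phi,\M_{IJ},C^I,A\},\qquad I=1,\dots,N=36-2D,
\end{equation}
where the $C^I$ are one-forms and $A$ is a two-form. The positive symmetric
matrix $\M$ obeys $\M\Omega\M=\Omega$. Here $\Omega$ is constant and
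symmetric, has signature $(26-D,10-D)$, and squares to the identity. We
write $\mathfrak o$ for the algebra of matrices with
$T^T\Omega+\Omega T=0$. The metric is mostly plus and
$\alpha\wedge*\alpha=|\alpha|^2*1$. With $b=\sqrt{2/(D-2)}$ we set
\begin{equation}
\begin{aligned}
H^I&=dC^I,& F&=dA+\tfrac12\Omega_{IJ}C^I\wedge H^J,\\
K_I&=e^{-b\phi}\M_{IJ}*H^J,\qquad& G&=e^{-2b\phi}*F .
\end{aligned}
\end{equation}
The Lagrangian is
\begin{equation}\label{lag}
\mathcal L=R*1-\tfrac12d\phi\wedge*d\phi
+\tfrac18\operatorname{tr}(d\M\wedge*d\M^{-1})
-\tfrac12H^I\wedge K_I-\tfrac12F\wedge G .
\end{equation}
For $D=3$ the two-form does not propagate, and as in \cite{Sen3} we omit it
and put $F=G=0$. The matter equations read
\begin{equation}\label{eom}
\begin{gathered}
dG=0,\qquad dK_I+\Omega_{IJ}H^J\wedge G=0,\\
d*d\phi+b\,(F\wedge G+\tfrac12H^I\wedge K_I)=0,\\
\tfrac12\,d\operatorname{tr}(T\M^{-1}*d\M)=(TH)^I\wedge K_I,
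\qquad T\in\mathfrak o .
\end{gathered}
\end{equation}
In \cite{Y} the source in the last equation is taken to vanish on-shell.
For $D\le9$ this is not true in general. At a point where $\M=1$, take a
nonzero symmetric $T$, and let $H$ be a non-null two-form times an
eigenvector of $T$ with nonzero eigenvalue. The source is then nonzero, and
we will see in Section 3 that such data extend to a local solution. We
therefore keep this term.

Let us introduce a $(D-4)$-form $\wt B$, $(D-3)$-forms $\wt C_I$, and
$(D-2)$-forms $\wt\phi$ and $\wt\chi_T$, the last depending linearly on
$T\in\mathfrak o$. We impose
\begin{align}
d\wt B&=G,\label{f1}\\
d\wt C_I&=\mathcal K_I\equiv K_I+\Omega_{IJ}C^J\wedge G,\label{f2}\\
d\wt\phi&=*d\phi+b\,(A\wedge G+\tfrac12C^I\wedge\mathcal K_I),\label{f3}\\
d\wt\chi_T&=\tfrac12\operatorname{tr}(T\M^{-1}*d\M)
-(TC)^I\wedge(K_I+\tfrac12\Omega_{IJ}C^J\wedge G).\label{f4}
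\end{align}
The exterior derivatives of \eqref{f1} and \eqref{f2} give the first line
of \eqref{eom}. In the derivative of \eqref{f3} the two terms
$\Omega_{IJ}C^I\wedge H^J\wedge G$ cancel, which leaves the dilaton
equation. For \eqref{f4} we use the antisymmetry of $\Omega T$, which gives
$d(\Omega_{IJ}(TC)^I\wedge C^J)=-2\Omega_{IJ}(TC)^I\wedge H^J$. The cubic
terms again cancel and the coset equation remains. The right hand sides of
\eqref{f3} and \eqref{f4} are the Noether currents of the dilaton shift and
of $\mathfrak o$.

In $D=4$ we have $b=1$, and $\wt B$ is a scalar with $F=e^{2\phi}*d\wt B$.
The fields $g,\phi,\wt B,\M,C^I$ obey the equations of \eqref{lag} with the
last term replaced by
\begin{equation}\label{axion}
-\tfrac12e^{2\phi}d\wt B\wedge*d\wt B-\tfrac12\wt B\,\Omega_{IJ}H^I\wedge H^J.
\end{equation}
Put $\wh C_I=\wt C_I+\wt B\Omega_{IJ}C^J$ and
$\wh K_I=K_I+\wt B\Omega_{IJ}H^J$, so that \eqref{f2} becomes
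$d\wh C_I=\wh K_I$. Let $E_\phi$ be the left hand side of the dilaton
equation and let $E_B=dF-\frac12\Omega_{IJ}H^I\wedge H^J$. Since
$\Omega^{IJ}K_I\wedge K_J=-e^{-2\phi}\Omega_{IJ}H^I\wedge H^J$, the form
$j=(\wt B^2-e^{-2\phi})F-2\wt B*d\phi$ satisfies
\begin{equation}\label{jid}
dj=(\wt B^2-e^{-2\phi})E_B-2\wt BE_\phi
+\tfrac12\Omega^{IJ}\wh K_I\wedge\wh K_J .
\end{equation}
Thus one more integration is possible, namely
\begin{equation}\label{f5}
d\wt\psi=j-\tfrac12\Omega^{IJ}\wh C_I\wedge\wh K_J .
\end{equation}
This is the third current of the $SL(2,\mathbb R)$ duality
\cite{GZ,Sen4}. Equation \eqref{f3} may also be written as
$d(\wt\phi-\wt BA)=*d\phi-\wt BF+\frac12C^I\wedge\wh K_I$.

In $D=3$ the $\wt C_I$ are scalars. Together with $\phi$ and $\M$ they form
a matrix $\wh\M$ in $O(8,24)/O(8)\times O(24)$, and the field equations are
those of gravity coupled to this sigma model \cite{MarS,Sen3}. Here we
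replace \eqref{f3} and \eqref{f4} by
\begin{equation}\label{f6}
d\wt\chi_T=\tfrac12\operatorname{tr}(T\wh\M^{-1}*d\wh\M),\qquad
T\in o(8,24).
\end{equation}
Thirty of these $496$ one-forms belong to the shifts of the $\wt C_I$. They
are identified with the original vectors $C^I$.

We denote by $\Sy$ the system formed by these first-order equations and the
Einstein equation. The number $n_q$ of $q$-forms which it adds to
\eqref{fields} is
\begin{equation}\label{count}
(n_{D-4},n_{D-3},n_{D-2})=
\begin{cases}
(1,\;N,\;1+\frac12N(N-1)),&D\ge5,\\
(1,\;28,\;380),&D=4,\\
(0,\;30,\;466),&D=3.
\end{cases}
\end{equation}
It is convenient to regroup the fields of $\Sy$ as follows.
\begin{center}
\begin{tabular}{c|l|c|c|c}
$D$&basic fields $u$&lower potentials&top potentials&$\mathfrak g$\\ \hline
$\ge5$&$g,\;y=(\phi,\M),\;C,\;A$&$\wt B,\wt C_I$&$\wt\phi,\wt\chi_T$
&$\mathbb R\oplus\mathfrak o$\\
$4$&$g,\;y=(\phi,\wt B,\M),\;C$&$\wh C_I$
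&$A,\wt\phi-\wt BA,\wt\chi_T,\wt\psi$&$sl(2)\oplus\mathfrak o$\\
$3$&$g,\;y=\wh\M$&none&$\wt\chi_T$&$o(8,24)$
\end{tabular}
\end{center}
The basic fields obey Lagrangian equations of their own. The top potentials
are $(D-2)$-forms, one for each generator of the duality algebra
$\mathfrak g$, and we call their right hand sides $J_a$. In Sections 3 and
4, terms containing $C$ or $A$ are understood to be absent when that field
is not basic.

A \emph{local form} has components which are smooth functions of
$x\in\mathbb R^D$, of the fields, and of finitely many of their
derivatives. The metric ranges over a convex open set of Lorentzian metrics
and the other variables are unrestricted. Local forms which agree on all
formal power series solutions are identified, and \emph{exact} means the
exterior derivative of a local form.

A \emph{tower} is a system obtained from the second-order equations of
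\eqref{fields} in finitely many steps. Each step adjoins a $q$-form $X$,
$0\le q\le D-2$, and an equation $dX=\omega$, where $\omega$ is a closed
local form of the system built so far. A tower is \emph{complete} if all
its closed local forms of degree $1,\dots,D-1$ are exact. We will prove the
following for $3\le D\le10$.
\begin{itemize}
\item[(A)] \emph{The tower $\Sy$ is complete.}
\item[(B)] \emph{The equations of any tower can be solved by taking its
potentials to be local forms of $\Sy$. A complete tower adjoins at least
$n_q$ forms of each degree $q$.}
\item[(C)] \emph{Let $Q$ solve the linearized equations of the basic
fields, and let its components be local functions of $\Sy$. Then $Q$ is the
sum of a gauge transformation with local parameters, an element of
$\mathfrak g$, and a constant multiple of the scaling $Q_0$ given by
$\delta g=2g$, $\delta y=0$, $\delta C=C$, $\delta A=2A$.}
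\end{itemize}

\section{The Linearized Field Equations}

Let $\delta$ denote the variation of the fields, that is, the vertical
differential on the jet space. We take it to commute with $d$. In terms of
$\beta=\delta A-\frac12\Omega_{IJ}C^I\wedge\delta C^J$ we have
$\delta F=d\beta+\Omega_{IJ}\delta C^I\wedge H^J$. The gauge
transformations $\sR(\epsilon,\lambda,\Lambda)$ of the basic fields are
\begin{equation}\label{gauge}
\begin{gathered}
\delta g=L_\epsilon g,\qquad \delta y=i_\epsilon dy,\qquad
\delta C^I=d\lambda^I+i_\epsilon H^I,\\
\beta=d\Lambda-\Omega_{IJ}\lambda^IH^J+i_\epsilon F .
\end{gathered}
\end{equation}
The linearized equations $\sL\,\delta u=0$ are formally self-adjoint, and
$\sL\sR=0=\sR^\dagger\sL$ on-shell. In the variables
$(\delta g,\delta y,\delta C,\beta)$ one has
\begin{equation}\label{L}
\sL=\kappa(\Box-\sR\Delta)+\cdots,\qquad
\sL(\xi)=\kappa\big(\xi^2-\sR(\xi)\Delta(\xi)\big),
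\end{equation}
where the second expression is the principal symbol. The invertible
symmetric matrix $\kappa$ consists of the kinetic matrices and the trace
reversal. The operator $\Delta$ is the de Donder or Lorenz divergence, and
$\Delta(\xi)$ equals $\sR(\xi)^T\kappa$ up to an invertible factor. The
dots stand for terms of order zero, and for terms of order one whose
coefficients are linear in $dy,H,F$.

Let $\sW(\xi)$ be the curvature symbol. It is the linearized Riemann tensor
on $\delta g$ and $\xi\wedge$ on the other components, and $\sL(\xi)$ is a
contraction of it. For $\xi\ne0$ we have
$\ker\sW(\xi)=\operatorname{im}\sR(\xi)$. This space also equals
$\ker\sL(\xi)$ unless $\xi$ is null. For null $\xi$ the quotient
\begin{equation}
P_\xi=\ker\sL(\xi)/\operatorname{im}\sR(\xi)
\end{equation}
is the space of physical polarizations. It consists of scalars and of
vectors, two-forms and traceless symmetric tensors on $\xi^\perp/\xi$.
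Every class has a representative annihilated by $\Delta(\xi)$.

We will use an algebraic Poincar\'e lemma. Suppose that $w$ has
coefficients in a module over $\mathcal P=\mathbb R[\xi]$ and that
$\sW w=0$. Then $w=\sR(\xi)\tau$, provided the Koszul complex $\xi\wedge$
of the module is exact at the relevant places. For the forms this is
immediate. For a metric perturbation $h$, exactness first gives
$\xi_\mu h_{\nu\rho}-\xi_\nu h_{\mu\rho}=\xi_\rho\omega_{\mu\nu}$ with
$\omega$ antisymmetric. A second application gives
$h_{\nu\rho}+\omega_{\nu\rho}=\xi_\nu\tau_\rho$, and we symmetrize.

The Koszul complex of $\mathcal P$ itself is exact below degree $D$, so the
lemma holds for polynomials. For the same reason a polynomial tensor with
the symmetries and Bianchi identities of $\sW w$ is of the form $\sW w'$.
For the Riemann tensor one integrates first to a connection and then to a
frame.

If $\sL(\xi)w=0$ for a polynomial $w$, then $\sW w$ vanishes off the null
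cone and hence everywhere. Writing $U$ for the space of the variations and
$V$ for that of the gauge parameters, we conclude that
\begin{equation}\label{res}
0\to\mathcal P\xrightarrow{\ \xi\ }V\otimes\mathcal P
\xrightarrow{\ \sR(\xi)\ }U\otimes\mathcal P
\xrightarrow{\ \sL(\xi)\ }U^*\otimes\mathcal P\to\Sigma^0\to0
\end{equation}
is exact, where $\Sigma^0$ is defined as the cokernel. The first term is
present only for $D\ge5$ and represents $\Lambda=d\mu$. By \eqref{res} and
the Noether identities, there is no obstruction to prolonging a jet of a
solution by one order. Hence the basic equations are formally integrable,
and any values of $u$ and $\partial u$ extend to an analytic local solution
\cite{Gold}.

A potential $X$ is constrained only by its equation $dX=\omega$. Its symbol
module is generated by its components subject to $\xi\wedge X=0$, and is
resolved by a part of the Koszul complex. As in \cite{KP} we use weights.
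The $k$-th derivatives of a basic field have weight $k$, and those of a
potential have weight $k+1$. All the right hand sides $\omega$ then have
weight at most one. Therefore the symbol module
$\Sigma=\bigoplus_k\Sigma_k$ of $\Sy$ is the direct sum of $\Sigma^0$ and
the modules of the potentials.

The independent variables of weight at most $k$ form an affine bundle over
those of weight at most $k-1$, with fibres dual to $\Sigma_k$. These
manifolds are contractible. All ranks are constant, so the linear algebra
below can be done smoothly over them.

Let $\A$ be the algebra of local functions of $\Sy$. Let $\C$ be the
$\A$-module generated by the variations of all the fields and their
derivatives, modulo the linearized equations. It is filtered by weight, and
the leading part, or symbol, of an element lies in $\Sigma$. A function $f$
has weight at most $k$ exactly when $\delta f$ does. For a module $\N$ we
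write $\HH^p(\N)$ for the cohomology of $d$ on $p$-forms with coefficients
in $\N$. We need three facts.

\medskip\noindent
(i) \emph{If $\sigma\in U\otimes\Sigma_k$, $k\ge2$, and $\sW\sigma=0$, then
$\sigma=\sR(\xi)\tau$.}

The Koszul cohomology at $p$-forms with coefficients in $\Sigma_k$ is the
part of $\operatorname{Tor}_{D-p}(\Sigma,\mathbb R)$ of degree $k+D-p$. The
$i$-th terms of the above resolutions are generated in degrees at most
$i+1$. So this cohomology vanishes for $k\ge2$, and the Poincar\'e lemma
applies.

\medskip
A \emph{wave} is a real $\xi\neq0$ together with an amplitude $e$, which is
either in $\ker\sL(\xi)$ or is an amplitude $\xi\wedge\lambda$ of a
potential. The latter waves, and those with
$e\in\operatorname{im}\sR(\xi)$, will be called gauge waves.

\medskip\noindent
(ii) \emph{An element of $\Sigma$ which vanishes on all waves is zero.}

For the potentials this is Koszul exactness. For the basic fields let
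$m(\xi)$ be a polynomial orthogonal to every $\ker\sL(\xi)$, and put
$w=\kappa^{-1}m$. Orthogonality to the gauge waves gives $\Delta w=0$, so
$\sL w=\xi^2m$. On the null cone $m\in\operatorname{im}\sL(\xi)$, so
$w\in\operatorname{im}\sR(\xi)$ there by \eqref{L}. Thus $\sW w$ is
divisible by $\xi^2$. The quotient obeys the Bianchi identities, whence
$\sW w=\xi^2\sW w'$. Contracting gives $m=\sL w'$, which is zero in
$\Sigma^0$.

It follows that the waves span the fibres of the jet bundles. It also
follows that a nonzero linear function of $\xi$ is not a zero divisor on
$\Sigma$, since it is nonzero on a dense set of waves.

\medskip\noindent
(iii) \emph{On $\C^{\otimes s}$, $s\ge1$, the gradient, the Killing
operator and its traceless part raise the weight by exactly one. Moreover
$\HH^0(\A)=\mathbb R$, and no nonzero Killing vector has components in
$\A$.}

For the first claim we evaluate the symbols on $s$ waves. The total
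momentum is generically nonzero, and the three symbols are then injective
because $D\geq3$. The constancy of closed functions follows by applying
$\delta$. If $L_\epsilon g=0$ with $\epsilon\in\A$, then
$L_{\delta\epsilon}g+L_\epsilon\delta g=0$, so $\delta\epsilon$ has weight
zero. There are no relations among the first derivatives of $\delta g$.
Hence $(\epsilon\cdot\xi)h_{\mu\nu}$ has the form $\xi_{(\mu}\tau_{\nu)}$
for every $\xi$ and $h$. Taking $h=g$ gives $\epsilon=0$.

\medskip
Now let $\C_0\subset\C$ be generated by the variations of the basic fields,
and let $\N$ be $\A$ or $\C^{\otimes s}$. Since its symbol sequence
\eqref{res} is exact, the corresponding sequence of differential operators
is a free resolution of $\C_0$. We tensor it with $\N$. On each free term,
integration by parts shows that $d$ has cohomology only in degree $D$. This
gives the theorem of \cite{Tsu,Ver}, which in our case says that
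$\HH^{D-i}(\C_0\otimes\N)$ is the homology at the $i$-th place from the
right, counting from zero, of
\begin{equation}\label{hom}
0\to\N\xrightarrow{\ d\ }V\otimes\N\xrightarrow{\ \sR\ }U\otimes\N
\xrightarrow{\ \sL\ }U^*\otimes\N\to0 .
\end{equation}
In particular the cohomology vanishes below degree $D-3$. In degree $D-3$
it is $\HH^0(\N)\,\delta G$ for $D\ge5$, and zero otherwise.

In degree $D-2$ we must solve $\sR(\epsilon,\lambda,\Lambda)=0$. By (iii)
$\epsilon=0$, so $d\lambda^I=0$ and $\Lambda-\Omega_{IJ}\lambda^IC^J$ is
closed. The cohomology therefore contains
$\bigoplus_I\HH^0(\N)\,\delta\mathcal K_I$, where $\mathcal K_I$ is to be
read as $\wh K_I$ for $D=4$ and is absent for $D=3$. It contains nothing
else if $D\le4$ or if $\HH^1(\N)=0$.

In degree $D-1$ a class is described by its \emph{characteristic} $Q$. This
is the coefficient of $\sL\,\delta u$ in the exterior derivative of a
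representative, after integration by parts. It solves $\sL Q=0$ and is
defined modulo gauge transformations.

For a Noether current $J_a$, the characteristic $Q_a$ of $\delta J_a$ is
the corresponding symmetry, up to sign. The only current which is not of
this type is \eqref{f5}. Its variation is
$\delta j-\Omega^{IJ}\wh C_I\wedge\delta\wh K_J$ up to an exact form, and
by \eqref{jid} the characteristic is
\begin{equation}\label{sdual}
\delta g=0,\qquad\delta\wt B=\wt B^2-e^{-2\phi},\qquad
\delta\phi=-2\wt B,\qquad\delta C^I=-\Omega^{IJ}\wh C_J .
\end{equation}
Thus the $Q_a$ realize $\mathfrak g$. They leave the metric invariant and
act faithfully on $(y,H)$. By (iii) they are linearly independent modulo
gauge transformations.

Finally, let $\mathcal F_q$ be the module generated by a $q$-form $\delta X$
subject only to $d\,\delta X=0$. The same argument turns its resolution
into a truncated de Rham complex, and gives
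\begin{equation}\label{pot}
\HH^p(\mathcal F_q\otimes\N)=\delta X\wedge\HH^{p-q}(\N),\qquad p<D .
\end{equation}

\section{The Symmetries}

Let $Q\in U\otimes\A$ solve $\sL Q=0$, and write $\delta_Q$ for the
variation along $Q$. Applying $\delta$ we find that $\ell=\delta Q$
satisfies
\begin{equation}\label{ell}
\sL\,\ell=-(\delta_Q\sL)\,\delta u .
\end{equation}
The right hand side has weight at most two. The equation is unchanged if we
subtract from $\ell$ any $\sR\tau$ with $\tau\in V\otimes\C$. We will use
this freedom to lower the weight of $\ell$.

Suppose that $\ell$ has weight $k\ge1$ and symbol $\sigma$. Then
$\sL(\xi)\sigma=0$. On a gauge wave with $\xi^2\ne0$ this gives
$\sW\sigma=0$, and by continuity the same holds on all gauge waves. Hence
$\sigma$ induces an endomorphism $S$ of $P_\xi$. It is homogeneous of
degree $k$ in the null covector $\xi$, and it is a local function of the
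fields. By (ii), $S=0$ if and only if $\sW\sigma=0$.

To constrain $S$ we use geometrical optics; the transport law below is the
usual one for polarizations \cite{Den}. Fix a formal solution of $\Sy$ and
a formal solution $s$ of the eikonal equation. The value of $\xi=ds$ at the
base point can be any null covector. For a formal parameter $z$ write
\[
\sL(e^{zs}e)=e^{zs}\big(z^2\sL(\xi)e+z\sL_1e+\sL_2e\big).
\]
For $e,e'\in\ker\sL(\xi)$ the product $e'\cdot\sL_1e$ vanishes if either
amplitude is pure gauge, because $\sL\sR=0=\sR^\dagger\sL$. With the help
of $\kappa$ it therefore defines an operator $\sT$ on sections of $P_\xi$.
Using representatives annihilated by $\Delta(\xi)$, we read off from
\eqref{L} that
\begin{equation}
\sT=2\nabla_\xi+\nabla\cdot\xi+\mathsf M,
\end{equation}
where the matrix $\mathsf M$ is linear in $dy,H,F$.

Any initial polarization extends to a solution of $\sT v_0=0$, and then to
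a formal perturbation $\delta u=e^{zs}(v_0+z^{-1}v_1+\cdots)$. Indeed, by
the Noether identity the leading error at each stage is orthogonal to the
gauge amplitudes. Its physical part is removed by solving an ordinary
differential equation with the operator $\sT$. The remainder lies in
$\operatorname{im}\sL(\xi)$ and is removed algebraically. The equations for
the variations of the potentials have closed right hand sides of order
$z\,e^{zs}$. By the exactness of $\xi\wedge$ they have solutions of order
$e^{zs}$.

On this perturbation $\ell=e^{zs}z^k(\sigma v_0+O(z^{-1}))$. We pair the
coefficient of $z^{k+1}$ in \eqref{ell} with an amplitude $e'$ annihilated
by $\Delta(\xi)$, choosing $v_0$ to be annihilated by it as well. The right
hand side contributes only for $k=1$. By \eqref{L},
$e'\cdot\delta_Q\sL(\xi)v_0=\delta_Q(\xi^2)\,e'\cdot\kappa v_0$. Since
$v_0$ is arbitrary at the base point, we obtain
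\begin{equation}\label{transport}
2\nabla_\xi S+[\mathsf M,S]=
\begin{cases}
0,&k\ge2,\\
\delta_Qg_{\mu\nu}\,\xi^\mu\xi^\nu\,\mathbf 1,&k=1.
\end{cases}
\end{equation}

We claim that the homogeneous equation has no nonzero local solution $S$ of
degree $k\ge1$. Suppose that $S$ depends on variables of weight at most
$l$, with $l\ge1$. Variables of weight $l+1$ enter the equation only
through the total derivative of $S$ along $\xi$. So the weight $l$ symbol
of $\delta S$ is annihilated by a nonzero linear function, and it vanishes
by (ii). By induction $S=S(x,u,\xi)$.

The first derivatives of $u$ are now at our disposal. We set
$\partial y=\partial C=\partial A=0$, so that $\mathsf M=0$. Since
$\xi\neq0$, the matrix $\xi^\mu\Gamma^\alpha_{\mu\beta}$ can be prescribed
freely through $\partial g$. Taking it to be zero gives
$\xi^\mu\partial S/\partial x^\mu=0$. Next we take it to be the generator
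of a boost in a timelike plane containing $\xi$, normalized to map $\xi$ to
itself. Then $u$ is stationary along the ray, the geodesic equation reads
$\dot\xi=-\xi$, and the connection acts trivially on $\xi^\perp/\xi$. The
equation becomes $\xi^\mu\partial S/\partial x^\mu-kS=0$. Hence $S=0$, as
claimed.

For $k\ge2$ we thus have $\sW\sigma=0$, and by (i) the weight of $\ell$ can
be lowered. After finitely many steps
\begin{equation}\label{red}
\delta Q=\sR\tau+\ell_1,
\end{equation}
with $\ell_1$ of weight at most one. The traceless part of its $S$ obeys
the homogeneous equation, so $S$ is a multiple of the identity. The block
of $S$ acting on the scalars is linear in $\xi$. Therefore
$S=(\epsilon\cdot\xi)\mathbf 1$ for a local vector $\epsilon$.

The gauge transformation $\sR(\epsilon,0,0)$ has this same $S$. We subtract
it from $Q$ and so arrange that $S=0$. Now \eqref{transport} shows that
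$\delta_Qg$ vanishes on all null vectors, so that $\delta_Qg=fg$ for a
local function $f$.

The metric component of \eqref{red} shows that the traceless Killing
operator applied to the vector part of $\tau$ has weight at most one. By
(iii) this vector has weight zero, and we absorb its contribution into
$\ell_1$. The symbol of $\ell_1$ is still annihilated by $\sW$. The
linearized Riemann symbol is injective on pure traces, and $\xi\wedge$ is
injective on scalars. It follows that $f$ and $\zeta=\delta_Qy$ have weight
zero. The remaining part of $\sR\tau$ does not change the field strengths,
so that
\[
Y=(\delta_QH,\delta_QF)
\]
has weight at most one. The symmetries $Q_0$ and $Q_a$ have all these
properties too, so we may subtract them freely in what follows.

Let us return to the field equations. The Einstein equation has the form
\begin{equation}\label{ein}
R_{\mu\nu}=\tfrac12\gamma_{ab}\partial_\mu y^a\partial_\nu y^b+t_{\mu\nu},
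\end{equation}
where $\gamma$ is the metric of the scalar manifold and $t$ is quadratic in
$H$ and $F$. Including the kinetic matrices in the norms, we have for null
$n$
\begin{equation}\label{t}
t_{\mu\nu}n^\mu n^\nu=\tfrac12\big(|i_nH|^2+|i_nF|^2\big),\qquad
t^\mu{}_\mu=\frac{(D-4)|H|^2+(D-6)|F|^2}{2(D-2)} .
\end{equation}
Since
$\delta_QR_{\mu\nu}=-\frac12(D-2)\nabla_\mu\nabla_\nu f-\frac12g_{\mu\nu}\Box f$,
the variation of \eqref{ein} shows that $\nabla_\mu\nabla_\nu f$ has weight
at most one. Hence $f=f(x)$. Where $dy=H=F=0$ we get
$\nabla_\mu\partial_\nu f=0$ for arbitrary Christoffel symbols, so $f$ is
constant. We remove it by subtracting a multiple of $Q_0$.

The scalar equations likewise show that $\Box\zeta$ has weight at most one.
So the symbol of $\delta\zeta$ vanishes on the gauge waves with
$\xi^2\ne0$. Their amplitudes span all the variations of $g$, $C$ and $A$,
whence $\zeta=\zeta(x,y)$. Now we vary \eqref{ein} at $H=F=0$. The terms
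linear in $\partial y$ show that $\zeta$ does not depend on $x$. The
quadratic terms show that it is a Killing vector of $\gamma$.

The scalar manifold is a symmetric space of non-compact type, multiplied by
a line when $D\ge5$; for $D=10$ it is just the line. All its Killing
vectors come from $\mathfrak g$ \cite{Hel}. Subtracting a combination of
the $Q_a$ we obtain $\delta_Qg=\delta_Qy=0$. For $D=3$ nothing remains.

For $D\ge4$ we still have to find $Y$. By the Bianchi identities and the
form equations, $dY$ and $d*Y$ have weight at most one. Hence the
derivative of $Y$ along the weight one direction defined by a wave with
covector $\xi$ is annihilated by $\xi\wedge$ and by $i_\xi$. The second
derivative along two waves, with covectors $\xi$ and $\eta$, is then
annihilated by $i_\eta(\xi\wedge\,\cdot\,)+\xi\wedge i_\eta=\xi\cdot\eta$.
This number is generically nonzero and the waves span the fibre. Therefore
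$Y$ is affine in the variables of weight one.

Next, $\delta_Qt_{\mu\nu}=0$. We differentiate the null-null component of
this identity with respect to $(H,F)$ at $H=F=0$, and find
$n\wedge i_nY=0$ there for all null $n$. The operators $n\wedge i_n$
represent the matrices $n\otimes n$. These span the traceless symmetric
matrices and so generate $sl(D)$. Thus $Y$ vanishes at $H=F=0$, and
\[
Y=Z(x,u)\,(H,F)
\]
for a matrix $Z$.

The dilaton equation gives $\delta_Q(|H|^2+2|F|^2)=0$. Together with the
trace in \eqref{t} this gives $\delta_Q|H|^2=\delta_Q|F|^2=0$. So $Z$ is
antisymmetric for the non-degenerate form $|H|^2+|F|^2$, and also for each
form $|i_nH|^2+|i_nF|^2$. It follows that $Z$ commutes with every
$n\wedge i_n$, and hence with $sl(D)$. The two-forms and the three-forms
are inequivalent, absolutely irreducible $sl(D)$-modules. By Schur's lemma
and the antisymmetry,
\begin{equation}
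\delta_QF=0,\qquad\delta_QH=T(x,u)H,\qquad T^T\M+\M T=0 .
\end{equation}

The Bianchi identity now gives $dT^I{}_J\wedge H^J=0$. Changing the first
derivatives along a gauge wave or a scalar wave leaves $H$ fixed, and the
amplitudes of these waves span $U$. Since $H$ is arbitrary, $T$ is
independent of $u$, and then also of $x$. For $D\le9$ the constant
antisymmetric matrix $T$ commutes with every $\M$. These matrices act
absolutely irreducibly, so $T=0$. For $D=10$ we have
$T\in o(16)=\mathfrak o$, and we subtract this rotation.

We have shown that, after subtracting a gauge transformation and a constant
combination of $Q_0$ and the $Q_a$,
\begin{equation}\label{triv}
\delta_Qg=\delta_Qy=0,\qquad\delta_QH=\delta_QF=0 .
\end{equation}

\section{The Completeness of the Integration}

We will use the standard descent in the variational bicomplex. Let $\omega$
be a closed local $p$-form, $p\geq1$. Suppose that $\delta\omega=d\eta_1$
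and that $\HH^j(\C^{\otimes s})=0$ for $j<p$ and $s\ge2$. Then we can solve
successively $\delta\eta_1=d\eta_2$, $\delta\eta_2=d\eta_3$, and so on.
With suitable signs, $\omega\pm\eta_1\pm\cdots$ is a closed differential
form on a contractible jet manifold. It is therefore exact, and the
horizontal part of this statement says that $\omega=d\eta$.

Let $\C_1$ be generated by $\C_0$ and the variations of the lower
potentials. The quotients $\C_1/\C_0$ and $\C/\C_1$ are direct sums of
modules $\mathcal F_q$ with $q\ge1$, one for each potential.

We first prove by induction that $\HH^p(\A)=0$ for $1\le p\le D-2$. Assume
this in the lower positive degrees. By \eqref{pot}, in degrees $j\le p$ the
cohomology of $\C_1/\C_0$ has as a basis the variations of the lower
potentials. The connecting map sends these to $\delta G$ and
$\delta\mathcal K_I$. By Section 3 the latter are independent, and they
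span the cohomology of $\C_0$ in degrees $j\le p$. The condition
$\HH^1(\A)=0$ is needed here only when $p=D-2\ge3$, and then it is part of
the assumption. The long exact sequence gives $\HH^j(\C_1)=0$ for $j\le p$.

In the same range the quotient $\C/\C_1$ has cohomology only if
$j=p=D-2$. A basis is then given by the variations of the top potentials,
which are mapped to the $\delta J_a$. These classes come from independent
classes in $\HH^{D-1}(\C_0)$. They remain independent in
$\HH^{D-1}(\C_1)$, because $\HH^{D-2}(\C_1/\C_0)=0$ by \eqref{pot} and the
assumption. Thus $\HH^j(\C)=0$ for $j\le p$.

Suppose that $\N=\C^{\otimes s}$ has no cohomology in degrees $j\le p$.
Then neither does $\C_0\otimes\N$, by \eqref{hom}, nor
$\mathcal F_q\otimes\N$, by \eqref{pot}. Hence neither does $\C\otimes\N$.
By induction on $s$,
\begin{equation}\label{van}
\HH^j(\C^{\otimes s})=0,\qquad j\le p,\quad s\ge1 .
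\end{equation}
The descent gives $\HH^p(\A)=0$. This completes the induction, and
\eqref{van} holds with $p=D-2$.

We can now finish the proof of (C). By \eqref{triv} the one-forms
$\delta_QC^I$ are closed. They are therefore exact, and a gauge
transformation removes them. For $D\ge5$ the two-form $\delta_QA$ is then
closed, and it is removed in the same way.

It remains to treat the degree $D-1$. By \eqref{pot} and what we have just
proven, $\HH^{D-1}(\C/\C_0)=0$. So $\HH^{D-1}(\C_0)$ maps onto
$\HH^{D-1}(\C)$. By (C) the first space is spanned by the classes with
characteristics $Q_a$ and $Q_0$. The former become exact in $\C$, since the
$J_a$ have potentials.

To represent the last class, let $\Theta$ be the boundary term in the
variation of the Lagrangian of the basic fields, and let
$\varpi=\delta\Theta$ be the symplectic current. For two perturbations,
$d\varpi(v,w)=\pm(w\cdot\sL v-v\cdot\sL w)$. Hence $i_{Q_0}\varpi$ has
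characteristic $\pm Q_0$. The Lagrangian and $\Theta$ have degree $D-2$
under the scaling, so $\delta\,i_{Q_0}\varpi=(D-2)\varpi$.

Let $J$ be any closed local $(D-1)$-form. We have shown that
\[
\delta J=c\,i_{Q_0}\varpi+d\eta_1
\]
for a constant $c$. Applying $\delta$, we see that $c\,\varpi$ is exact
with coefficients in $\C\otimes\C$. By \eqref{pot} and \eqref{van},
$\HH^{D-2}((\C/\C_0)\otimes\C)=0$. So $c\,\varpi$ is already exact in
$\C_0\otimes\C$. Its characteristic $\pm c\,\delta u$ must then be a gauge
transformation with parameters in $\C$, and in particular
$c\,\delta g=L_\tau g$. The left hand side has weight zero, so (iii) forces
$c=0$. The descent now shows that $J$ is exact. This proves (A).

The first part of (B) follows one step at a time. Once the earlier
potentials of a tower have been expressed as local forms of $\Sy$, the
right hand side of the next equation is a closed local form of $\Sy$. By
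(A) it has a local primitive.

For the second part let $\Sy'$ be a complete tower which adjoins $n'_q$
forms of degree $q$. By the same argument the potentials of $\Sy$ are local
forms of $\Sy'$. Composing the two substitutions gives a local map $\Phi$
from $\Sy$ to itself which fixes the fields \eqref{fields}.

On the scalar potentials, which occur for $D=3,4$, the map $\Phi$ is a
constant shift. Such a shift extends to an invertible local map of $\Sy$
fixing \eqref{fields}. For $D=3$ it is an $O(8,24)$ transformation. For
$D=4$ it is
\[
\wt B\to\wt B+c,\qquad
\wt\psi\to\wt\psi-2c(\wt\phi-\wt BA)-\tfrac12c\,C^I\wedge\wh C_I+c^2A .
\]
After composing with its inverse we may assume that $\Phi$ fixes the scalar
potentials. Then $\Phi X-X$ is closed, and hence exact, for each adjoined
form $X$ other than $\wt\psi$. For $D=4$ write
$\Phi\wh C_I=\wh C_I+d\lambda_I$. By \eqref{f5} and (A),
$\Phi\wt\psi-\wt\psi$ equals $-\frac12\Omega^{IJ}\lambda_I\wh K_J$ plus an
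exact form.

Now we freeze the fields \eqref{fields} at a Minkowski vacuum, with
constant scalars and $C=A=0$, and linearize in the adjoined forms only. For
$\Sy$ the linearized equations are $d\,\delta X=0$. By \eqref{pot}, with
functions of $x$ as coefficients, their cohomology in degree $q\leq D-2$
has dimension $n_q$. The map $\Phi$ acts on it as the identity, because
$\wh K_I$ vanishes in this vacuum. But $\Phi$ factors through the
corresponding cohomology of $\Sy'$. The linearized module of $\Sy'$ is
filtered with one quotient $\mathcal F_q$ for each adjoined $q$-form, so
that cohomology has dimension at most $n'_q$. Therefore $n'_q\ge n_q$, and
(B) is proven.

\section{Conclusion}

We have shown that the integration of the heterotic field equations by dual
potentials comes to an end for $3\le D\le10$. The endpoint is
\eqref{f1}--\eqref{f4} for $D\ge5$. In four dimensions one adds \eqref{f5},
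and in three dimensions it is \eqref{f2} with \eqref{f6}. Its potentials
are counted by \eqref{count}. The system of \cite{Y} has one $(D-2)$-form
for each scalar, so even with the vector coupling restored it is not
complete.

The spectra of form fields have been derived from Kac--Moody and Borcherds
algebras \cite{BGNR,HP}, and the duality-symmetric equations of the maximal
theories have been described by Sullivan models \cite{SV}. In those
approaches one starts from an algebraic structure and matches it with the
theory. Here the spectrum up to degree $D-2$ is forced by the field
equations, among all local forms of any order.

Our result has two implications. First, in a coset construction of the kind
proposed in \cite{CJLP,Y}, every field introduced by an equation
$dX=\omega$ of degree at most $D-1$ can be realized as a local form of
$\Sy$. Second, whenever the Einstein equation, or a consequence of it, is
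written as the closure of a local form, that form is already exact on
$\Sy$. Hence no independent dual of the metric arises by cancelling an
exterior derivative, even after all the matter fields have been dualised.

The proof concerns the bosonic two-derivative theory and is local in
spacetime. It does not address potentials of degree $D-1$ or $D$,
non-Abelian pseudopotentials whose equations contain the new field on the
right hand side, or $\alpha'$ corrections.

\end{document}
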